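\documentclass{amsart}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title[Bidisks and contact torus bundles in $S^5$]
{Bidisks and contact torus bundles in $S^5$:\\
a short proof of a theorem of Mori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mori's theorem that certain explicit surface
singularities in $\C^3$ have the $Nil$ and $Sol$ contact torus bundles as their
links. The proof consists of
i) a degeneration of the link to a confoliation lying over the boundary of a
bidisk and
ii) the observation that this confoliation is linear along the fibers of a torus
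bundle.
We then recover Mori's exotic contact structures on $S^5$ which violate the
convex Thurston-Bennequin inequality.
\end{abstract}

\maketitle

\section{Introduction}
Mori realized a family of contact torus bundles as links of surface
singularities in $\C^3$ (\cite[Theorem 3.2]{Mori}; Theorem \ref{main} below).
His exotic contact structures on $S^5$ rest on this realization.
The known proofs go through open books, through normal forms of singularities,
or through the classification of tight contact structures.
We give a proof which needs none of these. The idea is to leave the surface as
it is and to flatten the sphere which cuts out the link.
\begin{enumerate}
\item[i)] In \S2, we replace the sphere with the rounded boundary of a bidisk.
The contact structure degenerates to a confoliation, but a one-line identity
shows that the confoliation still determines it.
\item[ii)] In \S3, we prove the theorem. Each face of the bidisk is covered by
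an annulus bundle, and the confoliation is linear on the resulting tori.
The $Nil$ and $Sol$ cases are treated together.
\item[iii)] In \S4, we deduce the application to $S^5$
(\cite[Theorems 5.9 and 6.2]{Mori}). This section follows Mori's constructions
and is not used in the proof of Theorem \ref{main}.
\end{enumerate}
Apart from calculus on manifolds, \S2 and \S3 use only Gray's stability
theorem, the curve selection lemma, the Weierstrass preparation theorem, and the
fact that the Dehn twist generates the mapping class group of the annulus.

\section{Degeneration of a link to a confoliation}
We adapt a notion of Eliashberg and Thurston \cite{ET}.

\begin{defn}
A smooth family $\{\alpha_t\}_{0\le t\le1}$ of $1$-forms on a closed oriented
$3$-manifold is a \emph{linear deformation} of $\alpha_0$ if
$\alpha_t\wedge d\alpha_t\ge t\,\vol$ for some positive volume form $\vol$.
\end{defn}

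Thus $\alpha_t$ is a contact form for $t>0$, while $\alpha_0$ may be integrable
in places. For foliations, the following uniqueness is recorded in
Bowden \cite[\S4]{Bowden}.

\begin{lem}\label{unique}
If $\{\alpha_t\}$ and $\{\alpha'_t\}$ are linear deformations of the same form,
then $\ker\alpha_1$ and $\ker\alpha'_1$ are isotopic.
\end{lem}

\begin{proof}
For $s\in[0,1]$, the form $\gamma=(1-s)\alpha_t+s\alpha'_t$ satisfies
$$
\gamma\wedge d\gamma=(1-s)\,\alpha_t\wedge d\alpha_t+s\,\alpha'_t\wedge d\alpha'_t
-s(1-s)\,(\alpha_t-\alpha'_t)\wedge d(\alpha_t-\alpha'_t).
$$
The first two terms add up to at least $t$ times a fixed volume form, and the
last one is $O(t^2)$. So, for small $t>0$, the segment from $\alpha_t$ to
$\alpha'_t$ consists of contact forms. Hence $\alpha_1$ and $\alpha'_1$ are
joined by a path of contact forms, and Gray's theorem applies.
\end{proof}

Let $f$ be a polynomial on $\C^3$ with $f(0)=0$ such that $df\ne0$ on
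$V=\{f=0\}$ near the origin, except at the origin itself.
Its \emph{link} is the intersection of $V$ with a small sphere $S^5_\e$,
equipped with the field of complex tangent lines.

\begin{lem}\label{regular}
Let $\phi_1,\dots,\phi_N$ be polynomials vanishing at $0$. There is a
neighborhood $U$ of $0$ in $V$ such that, at every point of $U$,
$$
c_i\ge0\ \textrm{ and }\ \textstyle\sum c_i|\phi_i|^2>0
\quad\textrm{imply}\quad
\sum c_i\,d|\phi_i|^2\ne0\ \textrm{ on } TV.
$$
\end{lem}

\begin{proof}
Normalize $\sum c_i=1$. The pairs $(P,c)$ for which the implication fails form
a semialgebraic set. Suppose that it accumulates at a point with $P=0$. By the
curve selection lemma (\cite[Lemma 3.1]{Milnor}, applied in the variables $P$
and $\sqrt{c_i}$), there is a real analytic arc $(P(s),c(s))$ with $P(0)=0$
which lies in this set for $s>0$. Each function $|\phi_i(P(s))|^2$ is analytic,
non-negative, and zero at $s=0$. So it either vanishes identically or has
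positive derivative for small $s>0$. Therefore
$\sum c_i(s)\frac{d}{ds}|\phi_i(P(s))|^2>0$, a contradiction.
\end{proof}

Let $u,v$ be polynomials such that $\pi=(u,v):V\to\C^2$ is proper and
$\pi^{-1}(0)=\{0\}$. Given $0<\kappa<1$, take a smooth convex function
$\psi\ge0$ on $[0,\infty)$ which vanishes exactly on $[0,\kappa^2]$ and
satisfies $\psi(1)=1$. The level $1$ of
$$
\Phi_0=\psi(|v|^2/r_0^2)+\psi(|u|^2/r_1^2)
$$
in $\C^2$ is the boundary of the bidisk $\{|v|\le r_0,\ |u|\le r_1\}$ with its
corner rounded.

\begin{prop}\label{flatten}
If $r_0,r_1>0$ are small, then, for every $\kappa$ and $\psi$, the set
$M=V\cap\{\Phi_0=1\}$ is a closed $3$-manifold, and the form
$$
\alpha_0=2\psi'\Bigl(\frac{|v|^2}{r_0^2}\Bigr)\frac{|v|^2}{r_0^2}\,d\arg v
+2\psi'\Bigl(\frac{|u|^2}{r_1^2}\Bigr)\frac{|u|^2}{r_1^2}\,d\arg u
$$
on $M$ has a linear deformation such that $(M,\ker\alpha_1)$ is contactomorphic
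to the link.
\end{prop}

\begin{proof}
Apply Lemma \ref{regular} to $u$, $v$ and the three coordinates of $\C^3$.
Put $\Phi_1(P)=\|P\|^2/\e^2$ and $\Phi_t=(1-t)\Phi_0+t\Phi_1$.
The level $M_t=V\cap\{\Phi_t=1\}$ avoids $0$ and lies in
$V\cap(\{\Phi_0\le1\}\cup\{\Phi_1\le1\})$, which is a compact subset of $U$ when
$r_0,r_1,\e$ are small. Since $\psi'>0$ wherever $\psi>0$, the lemma shows that
$d\Phi_t\ne0$ on $TV$ along $M_t$ for all $t\in[0,1]$. Thus the $M_t$ form a
smooth family of closed manifolds. We identify them with $M_0=M$ by an isotopy.

Let $J$ be the complex structure. Put $\alpha_t=-(d\Phi_t\circ J)|M_t$ and
$\omega_t=-d(d\Phi_t\circ J)$. For $t=0$ we get the stated form, and for $t=1$
we get a contact form of the link. The kernel of $\alpha_t$ is a complex line.
On complex lines we have $\omega_1>0$, and also $\omega_0\ge0$ because $\psi$ is
convex and non-decreasing. With $M_t$ oriented as the boundary of
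$\{\Phi_t\le1\}$, this gives
$$
\alpha_t\wedge d\alpha_t=\alpha_t\wedge\{(1-t)\omega_0+t\omega_1\}
\ge t\,\alpha_t\wedge\omega_1 .
$$
Here $\alpha_t\wedge\omega_1$ is a positive volume form for every $t\in[0,1]$,
so it is bounded below by a fixed one.
\end{proof}

\begin{rem}
Interpolation of plurisubharmonic functions is the standard way to compare two
links of one singularity (Varchenko \cite{Varchenko}; see also \cite{CNP}).
Lemma \ref{unique} allows us to continue it up to a function which is only
weakly plurisubharmonic.
\end{rem}

\section{Torus bundles as singularity links}

\subsection{The theorem and its earlier proofs}
For non-negative integers $k=(k_1,\dots,k_m)$, put
$$
A=A_{m,k}=LR^{k_1}\cdots LR^{k_m},\qquad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
Let $T_A$ be the quotient of $T^2\times\R$ by $(X,z+1)\sim(AX,z)$, where
$X={}^t(x,y)\in\R^2/\Z^2$. It carries the following contact form $\beta$.
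\begin{description}
\item[$Nil$ case] If $k=0$, put $\beta=dy+mz\,dx$.
\item[$Sol$ case] If $k\ne0$, all entries of $A$ are positive. Take eigenvectors
with $AX_\pm=a^{\pm1}X_\pm$, $a>1$ and $dx\wedge dy(X_+,X_-)=1$. Write
$X=pX_++qX_-$, and put $\beta_+=a^{-z}dq$, $\beta_-=a^zdp$ and
$\beta=\beta_++\beta_-$.
\end{description}
In both cases $\beta\wedge d\beta$ is a positive constant times
$dx\wedge dy\wedge dz$. The fiberwise map $X\mapsto-X$ pulls $\beta$ back to
$-\beta$, so coorientations play no role.

\begin{thm}[Mori \cite{Mori}]\label{main}
For $m\le2$ and every $k$, the contact manifold $(T_{A_{m,k}},\ker\beta)$ is
contactomorphic to the link at the origin of $V=\{f_{m,k}=0\}$, where
\begin{align*}
f_{1,(k_1)}&=\xi^2+(\eta-2\zeta^2)(\eta^2+2\zeta^2\eta+\zeta^4-\zeta^{4+k_1}),\\
f_{2,(k_1,k_2)}&=\xi^2+\{(\zeta+\eta)^2-\zeta^{2+k_1}\}\{(\zeta-\eta)^2+\zeta^{2+k_2}\}.
\end{align*}
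\end{thm}

Mori computed an open book of the link from a braid monodromy and the chain
relations. He then appealed to the open books of $T_A$ found by Van Horn-Morris
\cite{VH}, and to the theorems of Caubel, N\'emethi and Popescu-Pampu \cite{CNP}
and Giroux \cite{Giroux}.
Kasuya \cite{Kasuya,KasuyaSurvey} treated the normal forms of cusp and simple
elliptic singularities, including those with $m=3$, which we do not consider.
One of his arguments uses Hirzebruch's Hilbert modular cusps. The other is a
toric method, originated by Mori and developed by Kasuya and Furukawa, based on
the moment map of $S^5$. In the version written out in \cite{KKMM}, the
equation is altered by cut-off functions and the alteration is controlled by
estimates. A further route, described by Bhupal and Ozbagci \cite{BO}, combines
Honda's classification \cite{Honda} with the universal tightness of links
\cite{LO}.

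The toric method is the closest to ours, since we also end with a torus
invariant form. We also keep Mori's view of $V$ as a branched double cover.
The difference is that the form of Proposition \ref{flatten} is already
invariant, so the equation need not be normalized or altered.

\subsection{Forms which are linear along the fibers}
Regard $\beta$ as a path $\beta(z)$ of covectors on $\R^2$, written as row
vectors. It satisfies $\beta(z+1)=\beta(z)A$. The map $(h,z)\mapsto h\beta(z)$
is a diffeomorphism from $\R_{>0}\times\R$ onto the open convex $A$-invariant
cone
$$
\Omega=\{e\mid e(\partial_y)>0\}\quad(Nil),\qquad
\Omega=\{e\mid e(X_+)>0,\ e(X_-)>0\}\quad(Sol).
$$
We may assume that $dy=(0,1)\in\Omega$. Indeed, in the $Sol$ case the entries of
$X_+$ have equal signs and those of $X_-$ have opposite signs, because $A$ is a
positive matrix. Changing the sign of both vectors if necessary, we make $X_+$
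positive. Then $dx\wedge dy(X_+,X_-)>0$ forces $dy(X_-)>0$.

\begin{lem}\label{model}
Let $\alpha_0$ be a $1$-form on $T_A$ given by a path $\alpha_0(z)$ in $\Omega$.
If $\{\alpha_t\}$ is a linear deformation of $\alpha_0$ for either orientation
of $T_A$, then $\ker\alpha_1$ is isotopic to $\ker\beta$.
\end{lem}

\begin{proof}
Write $\alpha_0(z)=h(z)\beta(\tau(z))$ with $h>0$. From
$\alpha_0(z+1)=\alpha_0(z)A$ we get $h(z+1)=h(z)$ and $\tau(z+1)=\tau(z)+1$.
The forms $\alpha'_t=h(z)\,\beta((1-t)\tau(z)+tz)$ on $T_A$ satisfy
$$
\alpha'_t\wedge d\alpha'_t=h^2\{(1-t)\tau'+t\}\,\beta\wedge d\beta .
$$
Now $\tau'$ is positive somewhere, and $\alpha_0\wedge d\alpha_0\ge0$ for the
given orientation. So this orientation is that of $\beta\wedge d\beta$, and
$\tau'\ge0$ everywhere. Hence $\{\alpha'_t\}$ is a linear deformation of
$\alpha_0$ ending at $h\beta$, and Lemma \ref{unique} applies.
\end{proof}

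Define a sequence $b_j$ $(j\in\Z)$ of period two by
$$
(b_0,b_1)=(4+k_1,\,1)\quad(m=1),\qquad (b_0,b_1)=(2+k_1,\,2+k_2)\quad(m=2).
$$

\begin{lem}\label{sequence}
There are integral covectors $e_j\in\Omega$ $(j\in\Z)$ such that $e_0,e_1$ is a
basis of $\Z^2$, $e_{j+2}=e_jA$, and $e_{j-1}+e_{j+1}=b_je_j$.
\end{lem}

\begin{proof}
Take $e_0,e_1$ from the following table and put $e_{j+2}=e_jA$.
$$
\begin{array}{c|cccc}
 & e_0 & e_1 & e_2 & e_3\\ \hline
m=1 & (-1,1) & (-1,2) & (0,1) & (1,\ 2+k_1)\\
m=2 & (-1,1) & (0,1) & (1,\ 1+k_2) & (2+k_1,\ (2+k_1)(1+k_2)-1)
\end{array}
$$
The recurrence holds for $j=1,2$, hence for all $j$. Since $(0,1)\in\Omega$ and
$\Omega$ is invariant, every second term lies in $\Omega$. The remaining terms
lie in $\Omega$ by the recurrence and convexity.
\end{proof}

\subsection{The double cover of the bidisk}

\begin{proof}[Proof of {\rm Theorem \ref{main}}]
By Proposition \ref{flatten} and Lemma \ref{model}, it is enough to identify
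$M$ with $T_A$ so that $\alpha_0$ becomes a path in $\Omega$.

\smallskip
\emph{The bidisk.} We have $f_{m,k}=\xi^2+g_0g_1$ in the following coordinates.
$$
\begin{array}{c|cccc}
 & u & v & g_0 & g_1\\ \hline
m=1 & \eta+\zeta^2 & \zeta & u^2-v^{4+k_1} & u-3v^2\\
m=2 & \zeta+\eta & \zeta-\eta & u^2-(\frac{u+v}2)^{2+k_1} & v^2+(\frac{u+v}2)^{2+k_2}
\end{array}
$$
Thus $\pi:V\to\C^2$ is the double cover branched along $\{g_0g_1=0\}$.
Both $g_0(u,0)$ and $g_1(0,v)$ have a zero of order two at $0$. By the
Weierstrass preparation theorem, near the origin
$$
g_0=E_0\,(u-u_1)(u-u_2),\qquad g_1=E_1\,(v-v_1)(v-v_2),
$$
where $E_0,E_1$ are units, $u_i=u_i(v)$ and $v_i=v_i(u)$. For $m=1$ the roots
are $u_i=\pm v^{2+k_1/2}$ and $v_i=\pm(u/3)^{1/2}$. For $m=2$ they are
\begin{align*}
u_i&=v,\ -v/3 &&(k_1=0), & u_i&=\pm(v/2)^{1+k_1/2}(1+o(1)) &&(k_1>0),\\
v_i&=u/(-1\pm2\sqrt{-1}) &&(k_2=0), & v_i&=\pm\sqrt{-1}\,(u/2)^{1+k_2/2}(1+o(1)) &&(k_2>0).
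\end{align*}
Put $n=3-m$. Since $1<2<\sqrt5<3$, we read off two facts.
\begin{enumerate}
\item[a)] The holomorphic functions $(u_1-u_2)^2$ of $v$ and $(v_1-v_2)^2$ of
$u$ have zeros of order $b_0$ and $b_1$, respectively, at $0$.
\item[b)] In a punctured neighborhood of the origin, $|u|<2|v|^n$ on
$\{g_0=0\}$ and $|u|>2|v|^n$ on $\{g_1=0\}$.
\end{enumerate}
In particular the branch curve is reduced, so the singularity is isolated.

Take $r_0$ small and put $r_1=2r_0^n$. By b), the branch curve misses the corner
$\{|v|=r_0,\ |u|=r_1\}$. Choose $\kappa$ so close to $1$ that it also misses
$\{\kappa r_0\le|v|\le r_0,\ \kappa r_1\le|u|\le r_1\}$. The hypersurface
$\{\Phi_0=1\}\subset\C^2$ consists of the solid tori
$$
S_0=\{|v|=r_0,\ |u|\le\kappa r_1\},\qquad S_1=\{|u|=r_1,\ |v|\le\kappa r_0\}
$$
and a rounded corner $C$. The latter misses the branch curve. It is the product
of the torus of $(\arg u,\arg v)$ with an arc in the $(|u|,|v|)$-plane.
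By b) again, $g_1$ has no zero on $S_0$, and $|u_i|<\kappa r_1$ for $|v|=r_0$.
The symmetric statement holds for $S_1$.

\smallskip
\emph{The faces.} The function $-E_0g_1$ has no zero on $S_0$ and winds twice
along the core $\{u=0\}$. So it has a square root on $S_0$. With
$Y=\xi/\sqrt{-E_0g_1}$, the face $F_0=\pi^{-1}(S_0)$ is given by
$$
Y^2=(u-u_1)(u-u_2).
$$
Hence $\arg v:F_0\to S^1$ is a bundle whose fiber is a double cover of a disk
with two branch points, that is, an annulus. The boundary of $F_0$ consists of
the two tori
$$
\partial_\pm F_0:\quad Y=\pm u\sqrt{1-u_1/u}\,\sqrt{1-u_2/u},
$$
where the square roots are the principal ones. Each has the coordinates
$(\arg u,\arg v)$. Consider the functions $w_\pm=2u-u_1-u_2\pm2Y$ on $F_0$.
They satisfy
$$
w_+w_-=(u_1-u_2)^2\ne0,\qquad
\frac{w_\pm}{u}=\Bigl(\sqrt{1-u_1/u}+\sqrt{1-u_2/u}\Bigr)^2
\ \textrm{ on }\partial_\pm F_0 .
$$
The last expression has positive real part, so $\arg w_\pm$ is homotopic to
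$\arg u$ on $\partial_\pm F_0$. By a), the classes of $\arg u$ on the two
boundary tori therefore extend to classes in $H^1(F_0;\Z)$ whose sum is
$b_0[\arg v]$.

We measure angles in $\R/\Z$ and call a homomorphism $T^2\to\R/\Z$ a
\emph{linear} function. Trivialize the annulus bundle near its boundary by $u$.
Its monodromy is then isotopic, relative to the boundary, to a twist
$(\phi,z)\mapsto(\phi+\nu(z),z)$, where $\nu$ is an integer constant near each
end of $[0,1]$. The mapping torus of this twist, with
$(\phi,z,\theta+1)\sim(\phi+\nu(z),z,\theta)$, has the global coordinates
$(\phi+\nu(z)\theta,\,\theta,\,z)$. So $F_0\cong T^2\times[0,1]$ in such a way
that $\arg v$ is linear and, near each end, $\arg u$ is linear and $|u|$ depends
only on $z$. A linear function is determined by its cohomology class. Hence
\begin{equation}\label{relation}
(\arg u\textrm{ on }\partial_+F_0)+(\arg u\textrm{ on }\partial_-F_0)=b_0\arg v
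\end{equation}
as functions on $T^2$. The same argument applies to $F_1=\pi^{-1}(S_1)$, with
$u$ and $v$ exchanged and $b_1$ in place of $b_0$.

\smallskip
\emph{The cycle.} The covering $\pi^{-1}(C)\to C$ is trivial, since it is
trivial over $\partial S_0$. Each of its two sheets joins a boundary torus of
$F_0$ to one of $F_1$. Thus $M$ is a cycle of four thickened tori glued by
linear maps. Unroll it to $T^2\times\R$, and number the lifts of the faces
consecutively as $F_j$ $(j\in\Z)$. On $F_j$ and the two adjacent corners, let
$\theta_j$ be $\arg v$ for even $j$ and $\arg u$ for odd $j$.
Each $\theta_j$ is a linear function on $T^2$, the pair $(\theta_0,\theta_1)$ is
a coordinate system, and \eqref{relation} reads
$$
\theta_{j-1}+\theta_{j+1}=b_j\theta_j .
$$
Choose linear coordinates $(x,y)$ with $d\theta_0=e_0$ and $d\theta_1=e_1$.
By Lemma \ref{sequence}, $d\theta_j=e_j$ for all $j$. The deck transformation
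taking $F_{j+2}$ to $F_j$ pulls $e_j$ back to $e_{j+2}=e_jA$, so it acts on
$T^2$ by $A$. With $z$ normalized so that this transformation lowers it by $1$,
we obtain $M=T_A$.

Finally, look at the formula for $\alpha_0$ in Proposition \ref{flatten}.
On $F_j$ it is a positive constant times $e_j$. On the corner between $F_j$ and
$F_{j+1}$ it is a non-zero combination of $e_j$ and $e_{j+1}$ whose coefficients
are non-negative functions of $z$. So $\alpha_0$ is a path in the convex cone
$\Omega$, as required.
\end{proof}

\begin{rem}
The recurrence for $e_j$ is the one in Hirzebruch's resolution of cusps
\cite{Hirzebruch}. The division of $M$ into faces and corners is a spinal open
book in the sense of Lisi, Van Horn-Morris and Wendl \cite{LVW}; see \cite{MRW}
for spinal open books on torus bundles. No result of either theory is used
above.
\end{rem}

\section{Lutz twist and the Thurston-Bennequin inequality}

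\subsection{Definitions}
From now on $k\ne0$ and $f=f_{m,k}$. By Theorem \ref{main}, the link
$K\subset S^5$ is $(T_A,\ker\beta)$. We recall two definitions from \cite{Mori}.

\begin{defn}
Take a neighborhood $K\times D^2$ of $K$ with contact form $\beta+r^2d\theta$,
and put $\rho=1+r^2$. The \emph{Lutz twist} replaces $K$ with the tube
$K\times\{\rho\le1\}$, where $(\sqrt\rho,\theta)$ are polar coordinates, and
extends the contact form by
$$
\alpha'=\beta_++Q(\rho)\beta_-+G(\rho)\,d\theta .
$$
Here $(Q,G)=(-1,-\rho)$ near $\rho=0$, $(Q,G)=(1,\rho-1)$ near and beyond
$\rho=1$, $G<0$ on $(0,1)$, and $2QG'-GQ'>0$.
\end{defn}

The new manifold is again $S^5$, and $\alpha'$ is a contact form because
$$
\alpha'\wedge(d\alpha')^2=(2QG'-GQ')\,\beta\wedge d\beta\wedge d\rho\wedge d\theta .
$$
A $\rho$-dependent shift of $z$ and a conformal change replace $(Q,G)$ with
$(c^2Q,cG)$ for any positive function $c(\rho)$. Up to this and a change of the
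parameter $\rho$, our curve $(Q,G)$ is Mori's $(-\cos\pi\rho,-\sin\pi\rho)$.

\begin{defn}
Let $\Sigma$ be a compact connected oriented hypersurface in a contact
$5$-manifold, whose characteristic foliation points outwards along
$\partial\Sigma\ne\emptyset$. It is \emph{convex} if there is a positively
transverse contact vector field whose Hamiltonian $H$ is positive on
$\partial\Sigma$. The \emph{convex Thurston-Bennequin inequality} is
$\chi(\Sigma_-)\le0$, where $\Sigma_-$ is the region $\{H\le0\}$ of $\Sigma$.
\end{defn}

\subsection{The page}
The following lemma is a form of a result of Giroux. The argument is that of
\cite[Theorem 3.9]{CNP}.

\begin{lem}\label{page}
There are a compact hypersurface $W\subset S^5$, diffeomorphic to the Milnor
fiber of $f$, and a standard contact form $\lambda$ near $W$ such that
$(W,\lambda|W)$ is a Liouville domain, $\partial W=K$ and $\lambda|K=\beta$.
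\end{lem}

\begin{proof}
Let $\lambda_0$ be the round contact form on $S^5_\e$, and write
$\log f=\ell+\sqrt{-1}\,\phi$. For small $\delta>0$, the set
$W=\{\phi=0,\ |f|\ge\delta\}$ is a Milnor fiber, and $\partial W$ is isotopic to
$K$ through the contact submanifolds $\{f=t\}$, $0\le t\le\delta$.
For $\lambda=e^{-c\ell}\lambda_0$ we have
$$
e^{2c\ell}\,d\phi\wedge(d\lambda)^2
=d\phi\wedge(d\lambda_0)^2+2c\,d\ell\wedge d\phi\wedge\lambda_0\wedge d\lambda_0 .
$$
As $d\log f$ is complex linear, the last $5$-form is non-negative. It vanishes
only where the gradient of $\log f$ is a complex multiple of the position
vector. For small $\e$, such a multiple has positive real part
(\cite[Lemma 4.3]{Milnor}). At these points $\phi$ increases along the Hopf
flow, which means $d\phi\wedge(d\lambda_0)^2>0$. By compactness,
$d\lambda|W$ is symplectic for large $c$. Along $\partial W$ the last $5$-form
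is positive, so the Liouville field decreases $\ell$ and points outwards.

Multiply $\lambda$ by a large constant and trim $W$ along the Liouville flow to
get $\lambda|\partial W=\beta$. This moves $\partial W$ through contact
submanifolds. The isotopy from $\partial W$ to $K$ extends to a contact isotopy
of $S^5$ (\cite[\S2.6]{Geiges}), by which we transport $W$ and $\lambda$.
\end{proof}

The Liouville and Reeb flows give coordinates near $K$ with
$\lambda=e^s\beta+dt$ and $W=\{s\le0,\ t=0\}$. Put $e^{-s}=1+2\sigma$. Then
$$
(1+2\sigma)\lambda=\beta+(\sigma\,dt-t\,d\sigma)+d(t+\sigma t).
$$
We absorb the exact term by moving the $K$-coordinate along the Reeb flow of
$\beta$ for time $t+\sigma t$. With $\sigma+\sqrt{-1}\,t=re^{\sqrt{-1}\theta}$,
we obtain a neighborhood $K\times D^2$ on which
\begin{equation}\label{nbhd}
(1+2\sigma)\lambda=\beta+r^2d\theta,\qquad W=\{\theta=0\}.
\end{equation}
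We perform the Lutz twist in this neighborhood.

\subsection{The exotic structures}
A product $S^1\times D^2$ in a contact $5$-manifold is a \emph{plastikstufe} if
the contact form restricts to it as the pull-back of the form on an overtwisted
disk. Niederkr\"uger \cite[Theorem 1]{Niederkruger} proved that a closed contact
$5$-manifold containing a plastikstufe has no symplectic filling.

\begin{thm}[Mori \cite{Mori}]\label{exotic}
The contact structure on $S^5$ obtained by the Lutz twist along $K$ contains a
plastikstufe, and hence is not fillable. It also contains a convex hypersurface
which violates the Thurston-Bennequin inequality.
\end{thm}

\begin{proof}
Let $B(\rho)$ be equal to $0$ near $\rho=0$ and to $\rho-1$ near $\rho=1$.
The equations $p=a^{-z}B$, $q=a^zQB$ define a copy of $S^1\times D^2$ in the
tube, with coordinates $(z,\rho,\theta)$. On it the $dz$-terms cancel, and
$$
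\alpha'=(2QB'+Q'B)\,d\rho+G\,d\theta .
$$
This is $-\rho\,d\theta$ near $\rho=0$ and $2d\rho+(\rho-1)d\theta$ near
$\rho=1$, while $G\ne0$ in between. So we have a plastikstufe.

Next let $\Sigma$ be the union of $W\setminus K$ and
$\{\theta=0,\ \rho_0\le\rho\le1\}$ for a small $\rho_0>0$. Near the tube, take
the contact vector field $-\partial_\theta$, whose Hamiltonian is $H=-G$. Along
the rest of $W$, take minus the Reeb field of $\lambda$. Both are transverse to
$\Sigma$. On the collar of $W$, their Hamiltonians with respect to the form
\eqref{nbhd} are $-r^2$ and $-(1+2r)$. Join them by a Hamiltonian whose
restriction to the collar is a function $H(r)<0$ with $H'<0$. Since
$d(\beta/H(r))$ is symplectic, the resulting contact vector field, which is the
Reeb field of $\alpha'/H$ there, stays transverse to $\Sigma$. We use it to
orient $\Sigma$.

We have $H>0$ exactly on $\{\rho<1\}$. Near $\partial\Sigma$, the form
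$\alpha'/H$ restricts to $(\beta_+-\beta_-)/\rho$. Its Liouville field
$-\rho\,\partial_\rho$ directs the characteristic foliation and points outwards.
Thus $\Sigma$ is convex and $\Sigma_-\cong W$. The Milnor fiber is homotopy
equivalent to a bouquet of $2$-spheres (\cite[Theorem 6.5]{Milnor}), so
$\chi(\Sigma_-)>0$.
\end{proof}

\begin{rem}
This section uses only that $K$ is a singularity link of $Sol$-type, so it
applies to Kasuya's links as well. See Massot, Niederkr\"uger and Wendl
\cite{MNW} for the twist in all dimensions. Theorem \ref{main} also supplies the
closed form $dz$ with $dz\wedge d\beta=0$, which is the input for the explicit
deformations to foliations in \cite[\S2 and \S6.2]{Mori}. We do not reprove
those.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BO} M.~Bhupal and B.~Ozbagci,
\emph{Canonical contact structures on some singularity links},
Bull. Lond. Math. Soc. \textbf{46} (2014), 576--586.

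\bibitem{Bowden} J.~Bowden,
\emph{Contact structures, deformations and taut foliations},
Geom. Topol. \textbf{20} (2016), 697--746.

\bibitem{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu,
\emph{Milnor open books and Milnor fillable contact $3$-manifolds},
Topology \textbf{45} (2006), 673--689.

\bibitem{ET} Y.~Eliashberg and W.~Thurston,
\emph{Confoliations}, Univ. Lecture Ser. 13, Amer. Math. Soc., 1998.

\bibitem{Geiges} H.~Geiges,
\emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{Giroux} E.~Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proc. ICM Beijing 2002, Vol. II, 405--414.

\bibitem{Hirzebruch} F.~Hirzebruch,
\emph{Hilbert modular surfaces}, Enseign. Math. \textbf{19} (1973), 183--281.

\bibitem{Honda} K.~Honda,
\emph{On the classification of tight contact structures II},
J. Differential Geom. \textbf{55} (2000), 83--143.

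\bibitem{Kasuya} N.~Kasuya,
\emph{The canonical contact structure on the link of a cusp singularity},
Tokyo J. Math. \textbf{37} (2014), 1--20.

\bibitem{KasuyaSurvey} N.~Kasuya,
\emph{On the links of simple singularities, simple elliptic singularities and
cusp singularities}, Demonstratio Math. \textbf{48} (2015), no.~2.

\bibitem{KKMM} N.~Kasuya, H.~Kodama, Y.~Mitsumatsu and A.~Mori,
\emph{Lefschetz fibrations on the Milnor fibers of cusp and simple elliptic
singularities}, arXiv:2111.00749.

\bibitem{LO} Y.~Lekili and B.~Ozbagci,
\emph{Milnor fillable contact structures are universally tight},
Math. Res. Lett. \textbf{17} (2010), 1055--1063.

\bibitem{LVW} S.~Lisi, J.~Van Horn-Morris and C.~Wendl,
\emph{On symplectic fillings of spinal open book decompositions I: Geometric
constructions}, arXiv:1810.12017.

\bibitem{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl,
\emph{Weak and strong fillability of higher dimensional contact manifolds},
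Invent. Math. \textbf{192} (2013), 287--373.

\bibitem{Milnor} J.~Milnor,
\emph{Singular points of complex hypersurfaces},
Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{MRW} H.~Min, A.~Roy and L.~Wang,
\emph{Spinal open books and symplectic fillings with exotic fibers},
arXiv:2410.10697.

\bibitem{Mori} A.~Mori,
\emph{Reeb foliations on $S^5$ and contact $5$-manifolds violating the
Thurston-Bennequin inequality}, arXiv:0906.3237.

\bibitem{Niederkruger} K.~Niederkr\"uger,
\emph{The plastikstufe -- a generalization of the overtwisted disk to higher
dimensions}, Algebr. Geom. Topol. \textbf{6} (2006), 2473--2508.

\bibitem{VH} J.~Van Horn-Morris,
\emph{Constructing contact open book decompositions},
Ph.D. thesis, University of Texas at Austin, 2007.

\bibitem{Varchenko} A.~N.~Varchenko,
\emph{Contact structures and isolated singularities},
Moscow Univ. Math. Bull. \textbf{35} (1980), no.~2, 18--22.

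\end{thebibliography}

\end{document}
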